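\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\K{\mathscr K}
\newcommand\LL{\mathscr L}

\begin{document}

\title{Tverberg graphs beyond prime powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Blagojevi\'c and P.~V.~M.~Blagojevi\'c recently proved, for any number $r$ of parts, that a graph of maximum degree less than $r$ whose blocks are chordal graphs or cycles is a Tverberg graph for affine maps, provided its number of vertices exceeds the Tverberg number by an explicit deficit.
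We give a short proof of their theorem, with the same bounds.
Its topological half is a cell-by-cell extension followed by an Euler class computation.
Its combinatorial half consists of two inductions, each of which deletes vertices until a cone remains.
The argument also applies to other graphs: for instance, a planar graph of maximum degree $\Delta$ needs no additional vertices if $r$ is divisible by a prime power $q\geq2\Delta+11$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{sec:intro}

Fix integers $r\geq2$ and $d\geq1$, and put $N:=(d+1)(r-1)$.
In 1966 Tverberg~\cite{Tverberg} showed that, for $n\geq N$ and any affine map $a\colon\Delta_n\longrightarrow\R^d$ of the $n$-simplex, one can find pairwise disjoint faces $F_1,\dots,F_r$ with $a(F_1)\cap\dots\cap a(F_r)\neq\emptyset$.
Such faces form a {\em Tverberg partition}.
One may try, in addition, to keep prescribed pairs of vertices apart, and it is convenient to record these pairs as the edges of a graph.

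\begin{definition}
Let $n\geq N$.
A graph $H$ on the vertices of $\Delta_n$ is a {\em Tverberg graph} for affine (or continuous) maps if each affine (or continuous) map $\Delta_n\longrightarrow\R^d$ has a Tverberg partition whose faces are spanned by the colour classes of a proper $r$-colouring of $H$.
\end{definition}

The first examples were matchings, which Vu\v{c}i\'c and \v{Z}ivaljevi\'c~\cite{VZ} used to count Tverberg partitions when $r$ is an odd prime.
For prime powers, Hell~\cite{Hell} added small complete graphs and stars, paths and cycles.
Engstr\"om~\cite{Engstrom} then showed that it suffices to have $2|N(w)|+|N^2(w)|<r$ at every vertex $w$, where $N(w)$ and $N^2(w)$ are the sets of vertices at distance one and two from $w$.
He conjectured that a bound on $r$ which is linear in the maximum degree is enough, and with Nor\'en~\cite{EN} he proved a version of this with additional vertices.

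\medskip
These results concern continuous maps, and there the restriction to prime powers cannot be dropped~\cite{BFZ}.
For affine maps it was removed by M.~Blagojevi\'c and P.~V.~M.~Blagojevi\'c, first for matchings~\cite{BB1} and then for a large class of graphs~\cite{BB2}.
The purpose of this paper is to give a simpler proof of the main theorem of~\cite{BB2}.
We state it in the notation of that paper.

\medskip
A graph is {\em chordal} if it has no induced cycle of length four or more.
Let $\mathscr B$ be the class of graphs in which every block (maximal connected subgraph without a cut vertex) is chordal or a cycle.
Write $b(r)$ for the greatest prime power divisor of $r$, and put
\[
\nu(\ell,b):=\min\Big\{\ell,\ b,\ \Big\lfloor\frac{\ell+b+1}{3}\Big\rfloor\Big\}.
\]
For vertices $u,w$ of a connected graph $C$, let $\chi_u(w):=1$ if $w=u$ or if some induced cycle of length at least four passes through $w$, and let $\chi_u(w):=0$ otherwise.
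For $b\geq1$ the {\em deficit} of $C$ is
\[
\varepsilon_b(C):=
\begin{cases}
\ell-\nu(\ell,b) & \text{if } C=K_\ell,\\[2pt]
0 & \text{if } C=K_{1,k}\text{ with }2\leq k\leq b-2,\\[2pt]
\displaystyle\min_{u\in C}\ \sum_{w\in C}\max\{0,\,2\deg(w)+\chi_u(w)-b\} & \text{in all other cases}.
\end{cases}
\]
The deficit $\varepsilon_b(H)$ of a graph $H$ is the sum of the deficits of its components.

\begin{theorem}[Blagojevi\'c and Blagojevi\'c~\cite{BB2}]
\label{th:main}
Let $r\geq2$, $d\geq1$ and $n\geq N$.
A graph $H\in\mathscr B$ on the vertices of $\Delta_n$, with all degrees at most $r-1$, is a Tverberg graph for affine maps $\Delta_n\longrightarrow\R^d$ whenever
\[
n\ \geq\ N+\max\{\varepsilon_r(H),\ \varepsilon_{b(r)}(H)-1\}.
\]
\end{theorem}

The original proof has two halves.
The first is the $G$-box criterion~\cite[Thm.\,3.10]{BB1}, which is proved in the Borel cohomology of an incidence space, using an equivariant Vietoris--Begle theorem and the equivariant Poincar\'e dual of a fixed point.
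The second bounds the connectivity of complexes of partial list colourings~\cite[Sec.\,3]{BB2}.
It uses a double induction over rooted graphs, a nerve theorem, and separate arguments for stars and for complete graphs, the latter built on the connectivity theorem for chessboard complexes~\cite{BLVZ}.
We keep this division, the group and the test map, and we replace the proofs of both halves.
No result of~\cite{BB1}, \cite{BB2} or~\cite{BLVZ} is assumed.

\medskip
For the first half we map the product of a ball and a free $G$-complex into the configuration space, one cell at a time, and find a zero of the test map with an Euler class.
This proves the criterion under a homotopical rather than a homological hypothesis, which is all that Theorem~\ref{th:main} requires.
The non-vanishing of the Euler class is the familiar ingredient from the work of \"Ozaydin~\cite{Ozaydin}, Volovikov~\cite{Volovikov} and Sarkaria~\cite{Sarkaria}.
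A product with a ball, with labels on its boundary chosen by affine separation, also appears in the recent preprint~\cite{Sharp}, where Tverberg partitions of affine maps are counted by means of degrees.

\medskip
For the second half we use only one device: delete vertices until a cone remains.
It goes back to Ziegler~\cite{Ziegler}, Engstr\"om~\cite{Engstrom}, and Engstr\"om and Nor\'en~\cite[Sec.\,2.2]{EN}, and it is one of the tools of~\cite{BB2}.
Our observation is that it does the whole job if the deletions are made in a suitable order.
Stars, cycles and chordal graphs are then all governed by the following quantity.

\begin{definition}
\label{def:load}
Let $F$ be a graph with linearly ordered vertices.
For vertices $z\neq w$ put
\[
\omega(z,w):=
\begin{cases}
2 & \text{if $z<w$ and $z$ is adjacent to $w$},\\
1 & \text{if $z>w$ and $z$ is adjacent to $w$ or to a neighbour $x<w$ of $w$},\\
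0 & \text{otherwise}.
\end{cases}
\]
The {\em load} of $w$ is $\rho_F(w):=\sum_{z\neq w}\omega(z,w)$.
\end{definition}

Since the load makes sense for every graph, the same proof gives a second result.

\begin{theorem}
\label{th:load}
Let $r\geq2$, $d\geq1$ and $n\geq N$, and let $H$ be any graph on the vertices of $\Delta_n$.
If these vertices can be ordered so that $\rho_H(w)<b(r)$ for all $w$, then $H$ is a Tverberg graph for affine maps, and also for continuous maps when $r$ is a prime power.
\end{theorem}

In every order $\rho_H(w)\leq2|N(w)|+|N^2(w)|$, so this contains Engstr\"om's criterion and its extension to all $r$ in~\cite{BB2}.
A good order does much better.
Up to reversing the order, the vertices $z$ with $\omega(z,w)=1$ are those which are strongly $2$-reachable from $w$ in the sense of Kierstead and Yang~\cite{KY}, and by~\cite{HOQRS} a planar graph has an order in which every $w$ has at most ten of them.
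Hence a planar graph of maximum degree $\Delta$ satisfies the hypothesis when $b(r)\geq2\Delta+11$.
In particular, Engstr\"om's conjecture holds for planar graphs.

\medskip
Section~\ref{sec:box} contains the topological half of the proof and Section~\ref{sec:lists} the combinatorial half.
They are put together in Section~\ref{sec:proofs}.

\section{The \texorpdfstring{$G$}{G}-box criterion}
\label{sec:box}

Throughout this section $p$ is a prime and $G\cong(\Z/p)^\alpha$.
We write $\mathrm EG$ for a contractible free $G$-CW complex with finite skeleta, and $\mathrm BG:=\mathrm EG/G$.

\subsection{A lemma of Brouwer and Borsuk--Ulam type}

The following lemma combines Brouwer's theorem on the fixed part of a representation with a Borsuk--Ulam theorem on its complement.

\begin{lemma}
\label{lem:zero}
Let $\E=\E^G\oplus W$ be an orthogonal representation of $G$, let $D$ be the unit ball of the fixed subspace $\E^G$, and let $X$ be the $h$-skeleton of $\mathrm EG$, where $h:=\dim W$.
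For every equivariant map $\Phi\colon D\times X\longrightarrow\E-\{0\}$ there is a point $(y,x)\in\partial D\times X$ such that $\Phi(y,x)$ is a negative multiple of $y$.
\end{lemma}

\begin{proof}
Cohomology is taken with coefficients in $\FF_p$.
Consider the vector bundle $\zeta:=(X\times W)/G$ over $B:=X/G$.
Its Euler class $e\in H^h(B)$ is not zero, for the following standard reason.
As $W^G=0$, the representation $W$ is a sum of non-trivial lines, real for $p=2$ and complex for odd $p$.
Over $\mathrm BG$ their Euler classes are non-zero linear forms in a polynomial subalgebra $\FF_p[t_1,\dots,t_\alpha]$ of $H^*(\mathrm BG)$, so their product is not zero.
This product restricts to $e$, and restriction to the $h$-skeleton $B$ is injective in degree $h$.

Let $Z:=(X\times\E)/G=\E^G\times\zeta$, and let $Z_0\subseteq Z$ be the complement of the zero section.
Then $\mu\times\theta\in H^*(Z,Z_0)$, where $\mu$ generates $H^*(\E^G,\E^G-\{0\})$ and $\theta$ is the Thom class of $\zeta$.
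If the lemma fails for $\Phi$, then
\[
s_\tau(y,[x]):=[\,x,\ (1-\tau)y+\tau\,\Phi(y,x)\,],\qquad 0\leq\tau\leq1,
\]
is a homotopy of maps of pairs $(D\times B,\partial D\times B)\longrightarrow(Z,Z_0)$.
The image of $s_1$ lies in $Z_0$, so $s_1^*(\mu\times\theta)=0$.
But $s_0$ is the product of the inclusion of $D$ with the zero section of $\zeta$.
Hence $s_0^*(\mu\times\theta)=\mu|_{(D,\partial D)}\times e$, which is not zero by the K\"unneth formula, a contradiction.
\end{proof}

\subsection{The criterion}

For a finite simplicial complex $K$ we write $\eta(K)\geq t$ if $K$ is $(t-2)$-connected.
This means that, for $0\leq i<t$, every map from the boundary of an $i$-ball to $K$ extends over the ball.
So $\eta(K)\geq0$ always holds, and $\eta(K)\geq1$ says that $K$ has a vertex.
The subcomplex induced on a set $U$ of vertices is denoted by $K[U]$.

\medskip
Let $Y$ be the vertex set of $\Delta_n$, and let $[r]:=\{1,\dots,r\}$.
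The {\em deleted join} $\K$ is the complex of all sets $J\subseteq Y\times[r]$ which contain at most one pair $(w,i)$ for each $w\in Y$.
We call $J$ a {\em Tverberg face} of a map if the sets $\{w:(w,i)\in J\}$, $i\in[r]$, span a Tverberg partition of this map.
An action of $G$ on $[r]$ induces actions on $Y\times[r]$ and on $\K$.
Following~\cite{BB1}, a {\em $G$-box} is a $G$-invariant subset of $Y\times[r]$ which meets $\{w\}\times[r]$ for every $w\in Y$.

\begin{theorem}
\label{th:box}
Let $G$ act on $[r]$, and let $\LL\subseteq\K$ be a $G$-invariant subcomplex such that
\begin{compactenum}[\rm\quad(A)]
\item $\eta(\LL)\geq N+1$, and
\item $\eta(\LL[U])\geq N$ for every $G$-box $U$.
\end{compactenum}
Then every affine map $a\colon\Delta_n\longrightarrow\R^d$ has a Tverberg face in $\LL$.
\end{theorem}

\begin{proof}
The group $G$ permutes the entries of the $N$-dimensional Euclidean space
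\[
\E:=\{y=(y_1,\dots,y_r)\in(\R^{d+1})^r : y_1+\dots+y_r=0\}.
\]
Let $D$ and $X$ be as in Lemma~\ref{lem:zero}, so that $\dim(D\times X)\leq N$.
For $w\in Y$ put $\widehat w:=(1,a(w))\in\R^{d+1}$.
The usual test map $A\colon\LL\longrightarrow\E$ sends a point $\lambda$ with barycentric coordinates $\lambda_{w,i}$ to the orthogonal projection onto $\E$ of the tuple $\big(\sum_w\lambda_{w,i}\,\widehat w\big)_{i\in[r]}$.
It is equivariant.
If $A(\lambda)=0$, then the $r$ entries of this tuple are equal, each has first coordinate $\frac1r$, and so the support of $\lambda$ is a Tverberg face.
Suppose that $A$ has no zero.
By compactness, $\|A\|\geq\delta$ on $\LL$ for some $\delta>0$.

\smallskip
{\em Step 1: A $G$-box for every simplex of $\partial D$.}
Triangulate the sphere $\partial D$ so finely that each of the functions $y\longmapsto\langle y_i,\widehat w\rangle$ varies by less than $\delta$ on each simplex.
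For a closed simplex $\sigma$ put
\[
U_\sigma:=\{(w,i) : \langle y_i,\widehat w\rangle\geq0\text{ for some }y\in\sigma\}.
\]
This set meets every $\{w\}\times[r]$ because $y_1+\dots+y_r=0$, and it is invariant because $G$ fixes $\sigma$ pointwise.
So $U_\sigma$ is a $G$-box, and $U_{\sigma'}\subseteq U_\sigma$ for $\sigma'\subseteq\sigma$.
By the choice of the triangulation,
\begin{equation}
\label{eq:outward}
\langle y,A(\lambda)\rangle=\sum_{w,i}\lambda_{w,i}\langle y_i,\widehat w\rangle>-\delta
\qquad\text{for all }y\in\sigma\text{ and }\lambda\in\LL[U_\sigma].
\end{equation}

\smallskip
{\em Step 2: An equivariant map $\psi\colon D\times X\longrightarrow\LL$ with $\psi(\sigma\times X)\subseteq\LL[U_\sigma]$ for all $\sigma$.}
Regard the interior of $D$ as one further cell.
Since $G$ permutes the cells of $D\times X$ freely, we may define $\psi$ by increasing dimension on one cell of each orbit, and on the others by equivariance.
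A cell $\sigma\times c$ of $\partial D\times X$ has dimension at most $N-1$, and its boundary has already been mapped into the invariant complex $\LL[U_\sigma]$.
By (B), the map extends over the cell with values in $\LL[U_\sigma]$.
Every other cell has dimension at most $N$, and the map extends over it by (A).

\smallskip
{\em Step 3: Conclusion.}
Lemma~\ref{lem:zero}, applied to $\Phi:=A\circ\psi$, gives a point $(y,x)\in\partial D\times X$ with $\langle y,\Phi(y,x)\rangle=-\|\Phi(y,x)\|\leq-\delta$.
This contradicts~\eqref{eq:outward} for a simplex $\sigma$ containing $y$.
\end{proof}

\begin{remark}
\label{rem:continuous}
If $G$ is transitive on $[r]$, then $\E^G=0$ and $\partial D=\emptyset$.
The proof then needs only an equivariant map $A$ whose zeros lie in Tverberg faces.
For a continuous map $f$ we obtain one by sending the point $t_1x_1+\dots+t_rx_r$ of the deleted join to the projection of $\big(t_i\,(1,f(x_i))\big)_{i\in[r]}$.
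So in this case the theorem holds for continuous maps, which is the criterion used in~\cite{Hell,Engstrom}.
\end{remark}

\section{Connectivity of list colouring complexes}
\label{sec:lists}

Let $F$ be a graph in which every vertex $w$ has a finite, possibly empty, list $L_w$ of colours.
Two different pairs $(w,c)$ and $(w',c')$ {\em conflict} if $w=w'$, or if $ww'$ is an edge and $c=c'$.
The {\em colouring complex} $\LL_F(L)$ has as vertices the pairs $(w,c)$ with $c\in L_w$, and as faces the sets without conflicts.
Deleting the vertex $(w,c)$ amounts to removing $c$ from $L_w$.
The link of $(w,c)$ is the colouring complex of $F-w$ in which the neighbours of $w$ have lost the colour $c$.

\medskip
We use two textbook facts on finite complexes, see~\cite[Lem.\,10.3]{Bjorner} and~\cite[Sec.\,4.4]{Matousek}:
\begin{compactenum}[\rm\quad(C1)]
\item If $\eta(K)\geq t$, $\eta(K')\geq t$ and $\eta(K\cap K')\geq t-1$, then $\eta(K\cup K')\geq t$.
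\item If $\eta(K)\geq t$ and $\eta(K')\geq t'$, then the join satisfies $\eta(K*K')\geq t+t'$.
\end{compactenum}

\begin{lemma}
\label{lem:cone}
Let $(u,c)$ be a vertex of $\LL_F(L)$, and delete the vertices in conflict with it one after another.
If each of them has, at the moment of its deletion, a link with $\eta\geq t-1$, then $\eta(\LL_F(L))\geq t$.
\end{lemma}

\begin{proof}
What remains at the end is a cone with apex $(u,c)$, so it has $\eta\geq t$.
Putting a vertex back attaches a cone along its link, and by (C1) this preserves $\eta\geq t$.
\end{proof}

The vertices in conflict with $(u,c)$ are of two kinds.
The pairs $(y,c)$, with $y$ adjacent to $u$, form the {\em row} of $(u,c)$, and the pairs $(u,c')$ with $c'\neq c$ form its {\em column}.

\subsection{Ordered graphs}

Let the vertices of $F$ be linearly ordered.
We call a vertex $w$ {\em rich} if $|L_w|>\rho_F(w)$.

\begin{proposition}
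\label{prop:rich}
If at least $t$ vertices of $F$ are rich, then $\eta(\LL_F(L))\geq t$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices of $F$, and we may assume $t\geq1$.
Deleting a vertex $z$ of $F$ increases none of the weights $\omega$, so $\rho_{F-z}(w)\leq\rho_F(w)-\omega(z,w)$.
Consequently:
\begin{compactitem}[\quad$(*)$]
\item If $z$ is deleted and every other vertex $w$ loses at most $\omega(z,w)$ colours, then all rich vertices different from $z$ stay rich.
\end{compactitem}
Let $u$ be the smallest vertex.
If $L_u=\emptyset$, then $u$ is not rich and $\LL_F(L)=\LL_{F-u}(L)$, so we are done by $(*)$ and induction.
Otherwise choose $c\in L_u$.
Delete first the row of $(u,c)$, in increasing order, and then its column.
\begin{compactitem}[\quad--]
\item The link of $(y,c)$ is a colouring complex of $F-y$ in which only the colour $c$ has been lost.
A vertex $w$ which has lost it is adjacent to $y$, or is a neighbour of $u$ with $u<w<y$.
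In both cases $\omega(y,w)\geq1$.
\item The link of $(u,c')$ is a colouring complex of $F-u$ in which only neighbours $w$ of $u$ have lost colours, and at most the two colours $c$ and $c'$.
For these vertices $\omega(u,w)=2$.
\end{compactitem}
By $(*)$ and induction all these links have $\eta\geq t-1$, and Lemma~\ref{lem:cone} applies.
\end{proof}

The structure of the class $\mathscr B$ is needed only to choose the order.

\begin{lemma}
\label{lem:order}
Let $u$ be a vertex of a connected graph $C\in\mathscr B$.
The vertices of $C$ can be ordered so that $\rho_C(w)<2\deg(w)+\chi_u(w)$ for all $w$.
\end{lemma}

\begin{proof}
The blocks of $C$ are arranged in a tree~\cite[Sec.\,3.1]{Diestel}.
So we can list them as $B_1,\dots,B_k$ in such a way that $B_1$ contains $s_1:=u$ and each later block $B_i$ meets the union of its predecessors in a single vertex $s_i$.
We choose an order with
\[
B_k-s_k\ <\ \cdots\ <\ B_1-s_1\ <\ u.
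\]
Then $s_i$ is the largest vertex of $B_i$.
A vertex of $B_i-s_i$ is the largest vertex of any other block containing it, so all its larger neighbours lie in $B_i$.
Within $B_i-s_i$ the order is as follows.
\begin{compactenum}[\rm\quad(A)]
\item Let $B_i$ be chordal.
By Dirac's theorem~\cite{Dirac}, a chordal graph with more than one vertex has two vertices whose neighbourhoods are cliques.
Removing such a vertex keeps the graph chordal and connected.
We repeatedly remove such a vertex different from $s_i$, and order the vertices by the time of removal.
Then the larger neighbours of every vertex of $B_i-s_i$ form a non-empty clique.
\item Otherwise $B_i$ is a cycle $s_i,z_1,\dots,z_m$ of length at least four, and we put $z_1<\dots<z_m$.
Then the larger neighbours of $z_1$ are $z_2$ and $s_i$, and every other $z_j$ has exactly one larger neighbour.
\end{compactenum}
Every $w\neq u$ has a larger neighbour, so its neighbours contribute at most $2\deg(w)-1$ to its load.
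A non-neighbour $z$ contributes only if $w<z$ and both are larger neighbours of one vertex.
This happens only for $(w,z)=(z_2,s_i)$ in (B), hence at most once for each $w$, and only if $\chi_u(w)=1$.
Finally, $\rho_C(u)=2\deg(u)$ and $\chi_u(u)=1$.
\end{proof}

\subsection{Complete graphs}

For equal lists the next proposition is the theorem of Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c~\cite{BLVZ}, and for $\ell\geq2b-1$ it follows from a lemma of Aharoni, Berger, Kotlar and Ziv~\cite[Sec.\,3]{ABKZ}.
In~\cite[Sec.\,3]{BB2} it is proved for lists which are unions of parts of size $b$ of a fixed partition, and the general case is left open.

\begin{proposition}
\label{prop:complete}
If all lists have at least $b$ elements, then $\eta(\LL_{K_\ell}(L))\geq\nu(\ell,b)$.
\end{proposition}

\begin{proof}
We show by induction on $t$ that $\eta(\LL_{K_\ell}(L))\geq t$ whenever
\begin{equation}
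\label{eq:triple}
t\leq\ell,\qquad t\leq b,\qquad 3t\leq\ell+b+1.
\end{equation}
This is clear for $t\leq1$.
For $t\geq2$ we have $\ell+b\geq3t-1>2t$, so $b>t$ or $\ell>t$.
Choose any vertex $(u,c)$.

If $b>t$, delete first its row and then its column.
Every link is a colouring complex of $K_{\ell-1}$ with lists of size at least $b-2$, and~\eqref{eq:triple} holds with $(\ell-1,b-2,t-1)$ in place of $(\ell,b,t)$.

If $\ell>t$, delete first the column and then the row.
The link of $(u,c')$ is a colouring complex of $K_{\ell-1}$ with lists of size at least $b-1$.
In the link of $(y,c)$ the list of $u$ has become empty, so this link is a colouring complex of $K_{\ell-2}$ with lists of size at least $b-1$.
Both $(\ell-1,b-1,t-1)$ and $(\ell-2,b-1,t-1)$ satisfy~\eqref{eq:triple}.

In either case all links have $\eta\geq t-1$ by induction, and Lemma~\ref{lem:cone} applies.
\end{proof}

\begin{corollary}
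\label{cor:deficit}
If $H\in\mathscr B$ has $v$ vertices and all lists have at least $b$ elements, then $\eta(\LL_H(L))\geq v-\varepsilon_b(H)$.
\end{corollary}

\begin{proof}
The complex is the join of the complexes of the components, so by (C2) we may assume that $H$ is connected.
If $H$ is complete, use Proposition~\ref{prop:complete}.
In the other two cases of the definition of $\varepsilon_b$ we use Proposition~\ref{prop:rich}.
For a star $K_{1,k}$ with $k\leq b-2$, make the centre the smallest vertex.
Its load is $k$, and the load of a leaf is at most $2+(k-1)<b$, so all vertices are rich.
Otherwise take a vertex $u$ which attains the minimum in $\varepsilon_b(H)$, and the order of Lemma~\ref{lem:order}.
A vertex $w$ which is not rich has $b\leq\rho_H(w)<2\deg(w)+\chi_u(w)$, so it contributes at least one to $\varepsilon_b(H)$.
Hence at least $v-\varepsilon_b(H)$ vertices are rich.
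\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

Write $b(r)=p^\alpha$.
Since $b(r)$ divides $r$, we can let $G:=(\Z/p)^\alpha$ act freely on $[r]$.
Let $\LL\subseteq\K$ be the colouring complex of $H$ with all lists equal to $[r]$, which is $G$-invariant.
For a $G$-box $U$, the complex $\LL[U]$ is the colouring complex of $H$ with the lists $\{i:(w,i)\in U\}$.
Each of these lists contains an orbit, and so it has at least $b(r)$ elements.

\subsection{Proof of Theorem~\ref{th:main}}

By Corollary~\ref{cor:deficit} and the assumption on $n$,
\[
\eta(\LL)\geq n+1-\varepsilon_r(H)\geq N+1
\qquad\text{and}\qquad
\eta(\LL[U])\geq n+1-\varepsilon_{b(r)}(H)\geq N
\]
for every $G$-box $U$.
So by Theorem~\ref{th:box} every affine map has a Tverberg face in $\LL$.
This face is a proper partial $r$-colouring of $H$.
As all degrees are at most $r-1$, it extends greedily to a proper $r$-colouring of $H$.
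The extension only enlarges the faces $F_1,\dots,F_r$, so their images still have a common point.
\qed

\subsection{Proof of Theorem~\ref{th:load}}

For lists of size at least $b(r)$ all $n+1$ vertices are rich.
By Proposition~\ref{prop:rich}, the complexes $\LL$ and $\LL[U]$ therefore have $\eta\geq n+1\geq N+1$.
Theorem~\ref{th:box} gives a Tverberg face in $\LL$ for every affine map, and Remark~\ref{rem:continuous} gives one for every continuous map if $r=b(r)$.
Since $\deg(w)\leq\rho_H(w)<r$ for all $w$, this face extends to a proper colouring as before.
\qed

\end{document}
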